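\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
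\numberwithin{equation}{section}

\title[Density of bounded maps in Sobolev spaces of arbitrary order]{Density of bounded maps in Sobolev spaces of arbitrary order into noncompact targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the problem of strong density of bounded maps in \(W^{s,p}(Q^m;N)\), for a noncompact submanifold \(N\) that is closed in \(\R^\nu\), in the whole range \(0<s<\infty\) and \(1\le p<\infty\). If \(sp\) is not an integer or if \(p=1\), density always holds, and the target may be any closed set. If \(sp\in\{1,\dotsc,m\}\), density is equivalent to a trimming property in dimension \(sp\). We also determine when smooth maps are dense. For integer \(sp\) and \(p>1\), the topological condition is not that \(\pi_{sp}(N)\) is trivial, but that all its elements have representatives of arbitrarily small energy.
\end{abstract}

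\maketitle

\section{Introduction}

Convolution approximates every Sobolev function on the cube \(Q^m=(-1,1)^m\) by bounded functions, but it does not respect constraints on the values. Given a closed set \(F\subset\R^\nu\), \(0<s<\infty\) and \(1\le p<\infty\), let
\[
W^{s,p}(Q^m;F)=\bigl\{u\in W^{s,p}(Q^m;\R^\nu): u\in F\text{ almost everywhere}\bigr\}.
\]
We ask whether \((W^{s,p}\cap L^\infty)(Q^m;F)\) is strongly dense in this space. The main case is that of a \emph{closed submanifold} \(N\), by which we mean a smooth submanifold without boundary that is a closed subset of \(\R^\nu\). Every complete Riemannian manifold is isometric to one of these.

For compact \(N\) and \(sp<m\), smooth maps are dense if and only if \(\pi_{\floor{sp}}(N)\) is trivial. This is due to Bethuel \cite{Be} for \(s=1\) (see also \cite{HL}), to Brezis and Mironescu \cite{BM15} for \(s<1\), to Bousquet, Ponce and Van Schaftingen \cite{BPVS15} for integer \(s\), and to Detaille \cite{De} in general.

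For noncompact \(N\), the case \(s=1\) was treated by Bousquet, Ponce and Van Schaftingen \cite{BPVS17}. They proved that bounded maps are dense if \(p\notin\N\), and that for \(p\in\{1,\dotsc,m\}\) density is equivalent to a \emph{trimming property}. See \cite{HS} for related counterexamples and \cite{BPVS18} for weak approximation. When \(s<1\) and \(sp\notin\N\), density for arbitrary targets follows from \cite[Theorem~5]{BM15}. For \(s>1\), the closest result we know is \cite[Section~10.2]{BPVS15}. It concerns integer \(s\), manifolds with a uniform tubular neighborhood, and maps that also belong to \(W^{1,sp}\).

Our first result needs no assumption on the target.

\begin{theorem}\label{thm1}
Let \(F\subset\R^\nu\) be a closed set. If \(sp\notin\N\) or if \(p=1\), then \((W^{s,p}\cap L^\infty)(Q^m;F)\) is dense in \(W^{s,p}(Q^m;F)\).
\end{theorem}

Since Sobolev maps are bounded when \(sp>m\), there remains the case \(sp\in\{1,\dotsc,m\}\). It is governed by the following version of the trimming property, in which \(Q^\ell_r=(-r,r)^\ell\).

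\begin{definition}\label{deftrim}
Let \(\ell=sp\) be an integer. We say that \(N\) has the \emph{trimming property of order \((s,p)\)} if there is \(C>0\) such that, for each \(u\in W^{s,p}(Q^\ell;N)\) that is bounded on \(Q^\ell\setminus Q^\ell_{1/2}\), some \(v\in(W^{s,p}\cap L^\infty)(Q^\ell;N)\) agrees with \(u\) on \(Q^\ell\setminus Q^\ell_{3/4}\) and satisfies
\[
\norm{v-u}_{W^{s,p}(Q^\ell)}\le C\inf_{c\in\R^\nu}\norm{u-c}_{W^{s,p}(Q^\ell)}.
\]
\end{definition}

\begin{theorem}\label{thm2}
Let \(N\) be a closed submanifold and \(sp\in\{1,\dotsc,m\}\). Then \((W^{s,p}\cap L^\infty)(Q^m;N)\) is dense in \(W^{s,p}(Q^m;N)\) if and only if \(N\) has the trimming property of order \((s,p)\).
\end{theorem}

For \(s=1\), Definition~\ref{deftrim} is therefore equivalent to the definition in \cite{BPVS17}. The property always holds when \(p=1\), because \(W^{\ell,1}(Q^\ell)\subset L^\infty\). For every other pair \((s,p)\) with \(sp\in\N\) it fails for some \(N\), and Theorem~\ref{thm2} does not extend to arbitrary closed sets; see Section~\ref{secLack}. As in \cite{BPVS17}, the condition is analytical, and we do not characterize it geometrically.

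We turn to smooth maps. When \(sp\ge m\), bounded maps are limits of smooth ones by the argument of Schoen and Uhlenbeck \cite{SU,BN}, so Theorems~\ref{thm1} and~\ref{thm2} give the answer. When \(sp<m\), a new condition appears. We call \emph{bubble} a smooth map \(\R^\ell\to N\) that is constant outside a compact set, and we regard it as a map on \(\Sph^\ell\).

\begin{definition}
Let \(\ell=sp\) be an integer. We say that \(N\) has the \emph{vanishing property of order \((s,p)\)} if every continuous map \(\Sph^\ell\to N\) is freely homotopic to bubbles of arbitrarily small \(W^{s,p}(\R^\ell)\) seminorm.
\end{definition}

\begin{theorem}\label{thm3}
Let \(N\) be a connected closed submanifold and \(sp<m\).
\begin{enumerate}[\((i)\)]
\item If \(sp\notin\N\) or \(p=1\), then \(C^\infty(\overline{Q^m};N)\) is dense in \(W^{s,p}(Q^m;N)\) if and only if \(\pi_{\floor{sp}}(N)\) is trivial.
\item If \(sp\in\N\) and \(p>1\), then \(C^\infty(\overline{Q^m};N)\) is dense in \(W^{s,p}(Q^m;N)\) if and only if \(N\) has the trimming and the vanishing properties of order \((s,p)\).
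\end{enumerate}
\end{theorem}

Assertion \((ii)\) is new also for \(s=1\), where it corrects \cite[Corollary~1.2]{BPVS17}. It is stated there that, for \(p\in\{2,\dotsc,m-1\}\), the density of smooth maps forces \(\pi_p(N)\) to be trivial. Proposition~\ref{propcusp} below is a counterexample. The argument for compact targets uses the stability of homotopy classes under convergence in \(W^{1,p}(\Sph^p)\), which can fail when the maps leave every compact set. The two main theorems of \cite{BPVS17} are not affected.

Let us explain the difficulty when \(s>1\). In Bethuel's method of good and bad cubes, modifying \(u\) on a cube of size \(t\) costs, among other terms, \(t^{-(s-1)p}\int\abs{Du}^p\). For compact targets these terms are controlled by the Gagliardo--Nirenberg inequality and the scarcity of bad cubes. Neither is available for the cubes on which \(u\) is merely large.

We therefore work at infinitely many scales. Around each point where a Wolff-type potential of the energy is large, we select a scale at which the highest order energy dominates the lower order terms. On the corresponding cube we push the domain onto a skeleton. Small cubes may accumulate in the transition layers of larger ones, and each layer multiplies their cost by a constant. We choose layers carrying a small fraction of the energy, which turns the total cost into a geometric series.

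The retraction onto a skeleton is a smooth version of the one of White \cite{Wh}. It is estimated by averaging over translations, an idea from \cite{FF,HKL} that also underlies the opening technique of Brezis and Li \cite{BL}. Here it does the work of both the opening and the thickening of \cite{BPVS15,De}. The choice of thin layers is the classical slicing argument of De Giorgi.

The paper is organized as follows. Section~\ref{secNorms} fixes notation and Section~\ref{secLack} contains counterexamples. Section~\ref{secTools} presents the main tools. In Section~\ref{secTrim} we show that the trimming property is necessary and that it improves itself to a uniform statement. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{secProofs}, and Theorem~\ref{thm3} in Section~\ref{secSmooth}.

\section{Sobolev norms}\label{secNorms}

We write \(s=k+\sigma\) with \(k\) an integer and \(0\le\sigma<1\). We assume throughout that \(sp\le m\), and we set \(\ell=\floor{sp}\) and \(Q_r(a)=a+(-r,r)^m\). Maps are identified with Borel representatives. For an open set \(U\subset\R^d\) and \(t>0\), let
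\[
[f]_U^p=\int_U\abs{D^kf}^p\ \text{ if }\sigma=0,\qquad
[f]_U^p=\int_U\int_U\frac{\abs{D^kf(x)-D^kf(y)}^p}{\abs{x-y}^{d+\sigma p}}\dif x\dif y\ \text{ if }\sigma>0,
\]
and
\[
\norm f_{t,U}^p=[f]_U^p+t^{-sp}\int_U\abs f^p,\qquad \osc(f;U)=\inf_{c\in\R^\nu}\norm{f-c}_{1,U}.
\]
We omit \(t\) when \(t=1\), and \(U\) when it is the whole space. On Lipschitz domains, \(\norm\cdot_U\) is equivalent to the usual norm of \(W^{s,p}\). The quantity \(\norm f_{t,U}\) is nonincreasing in \(t\), and
\[
\norm{f(a+t\,\cdot)}_{Q_r}=t^{s-m/p}\norm f_{t,Q_{rt}(a)}.
\]

If no point lies in more than \(M\) of the supports of the functions \(f_i\), nor in more than \(M\) of the sets \(U_i\subset U\), then
\begin{equation}\label{overlap}
\Bigl\lVert\sum_if_i\Bigr\rVert_t^p\le(2M)^{p-1}\sum_i\norm{f_i}_t^p,
\qquad
\sum_i\norm f^p_{t,U_i}\le M\norm f^p_{t,U}.
\end{equation}
Indeed, for each pair \((x,y)\) at most \(2M\) of the differences \(D^kf_i(x)-D^kf_i(y)\) are nonzero. We also use freely the bound \(\norm{\chi f}\le C_\chi\norm f_{Q_r}\) for \(\chi\in C_c^\infty(Q_r)\), and its rescaled versions.

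We need the following classical facts \cite{BM01,MS,RS}, for a bounded Lipschitz open set \(A\subset\R^d\).
\begin{enumerate}[(P1)]
\item One has \(\norm{fg}_A\le C(\norm f_{L^\infty}\norm g_A+\norm g_{L^\infty}\norm f_A)\).
\item Let \(G\) be smooth, with bounded derivatives of all positive orders. Then \(\norm{G\circ f}_A\) is bounded in terms of \(\norm f_A\) and \(\norm f_{L^\infty}\). If \(f_j\to f\) in \(W^{s,p}(A)\), and if either \((f_j)\) is uniformly bounded or \(sp\ge d\), then \(G\circ f_j\to G\circ f\) in \(W^{s,p}(A)\).
\item If \(sp=d\) and \(p>1\), then \(\log\log(1/\abs x)\) belongs to \(W^{s,p}\) near \(0\in\R^d\).
\end{enumerate}

\section{Lack of strong density}\label{secLack}

The following example is a variant of those in \cite{HS} and \cite[Section~4]{BPVS17}.

\begin{proposition}
If \(sp=\ell\in\N\) and \(p>1\), then some closed submanifold of \(\R^{\ell+1}\) does not have the trimming property of order \((s,p)\).
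\end{proposition}

\begin{proof}
Let \(\lambda\) be smooth on \(\R^\ell\setminus\{0\}\) and equal to \(\log\log(1/\abs x)\) near \(0\). Let \(N\) be its graph and \(u(x)=(x,\lambda(x))\). Suppose that \(v=(w,\lambda\circ w)\) is a bounded Sobolev map that agrees with \(u\) outside \(Q^\ell_{3/4}\). Then \(\abs w\) is bounded from below by a positive constant. Since \(w\) has vanishing mean oscillation \cite{BN}, its convolution with an even mollifier of small radius does not vanish on \(Q^\ell_{7/8}\). This convolution is the identity on \(\partial Q^\ell_{7/8}\), which contradicts Brouwer's theorem.
\end{proof}

\begin{remark}
Let \(s=1\) and \(p=\ell\ge2\). With the same \(\lambda\), let \(F\) be the union of the set \(\{(x,\lambda(x),0):x\in\overline{Q^\ell}\setminus\{0\}\}\) and of the compact sets \(\{(x,\min\{\lambda(x),j\},1/j):x\in\overline{Q^\ell}\}\), \(j\ge1\). This set is closed. The last coordinate of a map in \(W^{1,p}(Q^m;F)\) is constant. Hence bounded maps are dense, by truncation, while the proof above shows that trimming fails.
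\end{remark}

\section{Main tools}\label{secTools}

\subsection{Averaging over translations}

\begin{lemma}\label{lemavg}
Let \(\phi:Q^d\to\R^m\) be smooth, with derivatives of orders \(1,\dotsc,k+1\) bounded by \(M\). For every \(f\in W^{s,p}(\R^m)\),
\[
\int_{\R^m}\norm{f(z+\phi(\cdot))}_{Q^d}^p\dif z\le C_M\norm f^p.
\]
\end{lemma}

\begin{proof}
By density and Fubini's theorem, we may assume that \(f\in C_c^\infty\). The \(k\)th derivative of \(f(z+\phi(y))\) in \(y\) is a sum of terms \(A(y)[D^jf(z+\phi(y))]\), with \(j\le k\) and \(A\) bounded and Lipschitz. Integrating first in \(z\) bounds their \(L^p\) norms. When \(\sigma>0\), it also bounds the part of the seminorm that involves \(A(y)-A(y')\).

Let \(\omega_j\) be the \(L^p\) modulus of continuity of \(D^jf\). The remaining part is at most
\[
C\int_{Q^d}\int_{Q^d}\frac{\omega_j(M\abs{y-y'})^p}{\abs{y-y'}^{d+\sigma p}}\dif y\dif y'
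\le C\int_0^\infty\frac{\omega_j(r)^p}{r^{1+\sigma p}}\dif r\le C\norm f^p.\qedhere
\]
\end{proof}

If \(z\) is restricted to a bounded set, a cutoff shows that only the norm of \(f\) near the points \(z+\phi(y)\) is needed.

\subsection{Retraction onto a skeleton}

Let \(S^j\) be the set of points of \(\R^m\) with at most \(j\) noninteger coordinates. Let \(T\) be the set of points with at least \(\ell+1\) coordinates in \(\Z+\frac12\). If \(\ell<m\), let \(\rho\) be a small multiple of a regularized distance to \(T\) \cite[Chapter~VI]{St}, so that on \(\R^m\setminus T\)
\[
c\dist(\cdot,T)\le\rho\le\min\Bigl\{\frac14,\frac{\dist(\cdot,T)}{\sqrt m}\Bigr\},\quad
\abs{D\rho}\le\frac1{2\sqrt m},\quad\abs{D^j\rho}\le C_j\rho^{1-j}.
\]
If \(\ell=m\), then \(T=\emptyset\) and we take \(\rho=1/4\).

Fix a smooth function \(h:\R\to[0,1]\) equal to \(0\) on \((-\infty,-\frac12]\) and to \(1\) on \([\frac12,\infty)\). For \(x\notin T\), write \(x_i=n_i+\frac12+\xi_i\) with \(n_i=\floor{x_i}\), and set
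\begin{equation}\label{defP}
P_i(x)=n_i+h\bigl(\xi_i/\rho(x)\bigr).
\end{equation}
Call the index \(i\) \emph{active} at \(x\) if \(\abs{\xi_i}<\rho(x)\). At most \(\ell\) indices are active, and for the others \(P_i(x)\) is the integer nearest to \(x_i\). Thus \(P:\R^m\setminus T\to S^\ell\) is smooth, \(P(x)\in Q_1(x)\), and \(\abs{D^jP}\le C_j\rho^{-j}\).

Cover \(\R^m\setminus T\) by Whitney cubes \(W=Q_{r_W}(x_W)\) whose doubles \(2W\) have bounded overlap, with \(r_W\) comparable to a small fixed multiple of \(\rho(x_W)\). A partition of unity and \eqref{overlap} give the first of the estimates
\begin{equation}\label{whitney}
\norm g^p\le C\sum_W\norm g^p_{r_W,2W},\qquad
\sum_{W\cap Q_1(a)\ne\emptyset}r_W^{m-sp}\le C.
\end{equation}
In particular \(g\in W^{s,p}(\R^m)\) whenever the first sum is finite. The second estimate holds because \(sp<\ell+1\) and a unit cube meets at most \(C2^{i(m-\ell-1)}\) Whitney cubes of size about \(2^{-i}\).

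Let \(t>0\), and let \(\theta:\R^m\to[0,1]\) be smooth with \(\abs{D^j\theta}\le Mt^{-j}\) for \(j\le k+1\). For \(z\in Q_t\), define
\begin{equation}\label{defPhi}
\Phi(y)=y+\theta(y)\bigl(tP(y/t)-y\bigr),\qquad\Phi_z(x)=z+\Phi(x-z).
\end{equation}
The map \(\Phi_z\) is smooth outside \(z+tT\), it is the identity outside \(z+\supp\theta\), and \(\Phi_z(x)\in Q_t(x)\). By Fubini's theorem, for measurable sets \(A\) and \(D\),
\begin{equation}\label{preimage}
\int_{Q_t}\abs{\{x\in D:\Phi_z(x)\in A\}}\dif z\le\abs{D+Q_t}\,\abs A.
\end{equation}
So if \(u\in F\) almost everywhere, the same is true of \(u\circ\Phi_z\) for almost every \(z\).

\begin{lemma}\label{lemPhi}
For every \(f\in W^{s,p}(\R^m)\),
\[
\fint_{Q_t}\norm{f\circ\Phi_z}_t^p\dif z\le C_M\norm f_t^p.
\]
The same holds with \(p\) replaced by any \(q\ge1\) such that \(sq<\ell+1\).
\end{lemma}

\begin{proof}
By scaling, let \(t=1\). The maps \(y\mapsto\Phi(x_W+2r_Wy)\) have uniformly bounded derivatives on \(Q^m\). Lemma~\ref{lemavg} therefore gives
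\[
\int_{Q_1}\norm{f(z+\Phi(\cdot))}^p_{r_W,2W}\dif z\le Cr_W^{m-sp}\norm f^p_{Q_C(x_W)}.
\]
Sum over \(W\) and apply \eqref{whitney} and \eqref{overlap}.
\end{proof}

\begin{lemma}\label{lemsup}
Assume that \(j<sp\), or that \(j=s\) and \(p=1\). Let \(D\) be a bounded measurable set on which \(\theta=1\) and \(P(\cdot/t)\in S^j\). Then
\[
\int_{Q_t}\norm{f\circ\Phi_z}^p_{L^\infty(z+D)}\dif z\le C_{D,t}\norm f^p.
\]
\end{lemma}

\begin{proof}
We have \(W^{s,p}(Q^j)\subset L^\infty\). For smooth \(f\), the supremum is thus controlled by the norms of \(f\) on finitely many faces of \(z+tS^j\), and Lemma~\ref{lemavg} applies. The general case follows from density and Fatou's lemma.
\end{proof}

We finally describe \(P\) over an \(\ell\)-dimensional face \(\tau\) of the grid, when \(\ell\ge1\). The face is given by \(x_i\in[n_i,n_i+1]\) for \(i\in I\) and \(x_j=n_j\) for \(j\notin I\), where \(I\) has \(\ell\) elements. Set
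\[
U_\tau=\bigl\{x\notin T:\abs{x_i-n_i-\tfrac12}<\rho(x)\text{ for }i\in I,\ \abs{x_j-n_j}<\tfrac12\text{ for }j\notin I\bigr\}.
\]
These open sets are disjoint, and \(P\in S^{\ell-1}\) outside their union. On \(U_\tau\) we have \(P=\phi_\tau\circ\Psi_\tau\), where
\[
\Psi_\tau(x)=\Bigl(\frac{x_i-n_i-\frac12}{\rho(x)}\Bigr)_{i\in I}\in Q^\ell,
\]
and \(\phi_\tau:Q^\ell\to\tau\) has components \(n_i+h(y_i)\) for \(i\in I\). Note that \(\phi_\tau(Q^\ell\setminus Q^\ell_{1/2})\subset\partial\tau\).

\begin{lemma}\label{lemlift}
If \(\psi\in W^{s,p}(\R^\ell)\) vanishes outside \(Q^\ell_{7/8}\), then the function equal to \(\psi\circ\Psi_\tau\) on \(U_\tau\) and to \(0\) elsewhere has norm at most \(C\norm\psi\) in \(W^{s,p}(\R^m)\).
\end{lemma}

\begin{proof}
Suppose that \(2W\) contains a point of \(U_\tau\) where \(\Psi_\tau\in Q^\ell_{7/8}\). Since \(r_W/\rho(x_W)\) is small, all indices in \(I\) are active on \(4W\). The other coordinates then avoid \(\Z+\frac12\) there, whence \(4W\subset U_\tau\).

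The derivative of \(\Psi_\tau\) in the variables \((x_i)_{i\in I}\) is \(\rho^{-1}(\mathrm{Id}-\Psi_\tau\otimes\nabla_I\rho)\), and its symmetric part is at least \(1/(2\rho)\). After rescaling \(4W\) to unit size, \(x\mapsto(\Psi_\tau(x),(x_j/r_W)_{j\notin I})\) is therefore a bi-Lipschitz diffeomorphism onto its image, with uniform bounds on all derivatives. It follows that \(\norm{\psi\circ\Psi_\tau}^p_{r_W,2W}\le Cr_W^{m-sp}\norm\psi^p\), and we conclude by \eqref{whitney}.
\end{proof}

\section{Trimming property}\label{secTrim}

In this section \(N\) is a closed submanifold, \(sp=\ell\in\N\) and \(p>1\). We begin with a gluing estimate whose leading constant does not depend on the geometry of \(N\).

\begin{lemma}\label{lemglue}
Let \(\chi:\overline{Q^\ell}\to[0,1]\) be smooth, and let \(A\subset Q^\ell\) be a Lipschitz open set containing the closure of \(\{0<\chi<1\}\). For every \(R>0\) there are \(\eta_R,C_R>0\) with the following property. If \(f,g\in W^{s,p}(Q^\ell;N)\) satisfy
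\[
\norm f_{Q^\ell}+\norm g_{Q^\ell}+\norm f_{L^\infty(A)}\le R,\qquad\eta:=\norm{g-f}_{L^\infty(A)}\le\eta_R,
\]
then there is \(w\in W^{s,p}(Q^\ell;N)\) such that \(w=f\) where \(\chi=0\), \(w=g\) where \(\chi=1\), \(\abs{w-f}\le2\eta\) on \(A\), and
\[
\norm{w-f}_{Q^\ell}\le C_\chi\norm{g-f}_{Q^\ell}+C_R\,\eta\bigl(\eta+\norm{g-f}_{Q^\ell}\bigr).
\]
\end{lemma}

\begin{proof}
Let \(\Pi\in C_c^\infty(\R^\nu;\R^\nu)\) agree with the nearest point projection onto \(N\) near \(N\cap\overline{B_{R+1}}\). By Taylor's formula,
\[
\Pi(a+\vartheta b)-(1-\vartheta)\Pi(a)-\vartheta\Pi(a+b)=\Gamma(\vartheta,a,b)[b,b],
\]
where \(\Gamma\) is smooth and vanishes for \(\vartheta\in\{0,1\}\). Set
\[
w=f+\chi(g-f)+\Gamma(\chi,f,g-f)[g-f,g-f].
\]
On \(A\) this equals \(\Pi(f+\chi(g-f))\). The last term is supported in a fixed compact subset of \(A\), where it is estimated by (P1) and (P2).
\end{proof}

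We shall trim infinitely many faces, so we need a bound on the trimmed maps. It follows from compactness. Let
\[
\tnorm g=\norm g_{Q^\ell}+\norm g_{C^{0,1/p}(Q^\ell\setminus Q^\ell_{1/2})}.
\]

\begin{proposition}\label{propuniform}
Assume that \(N\) has the trimming property of order \((s,p)\). There is \(C>0\), and for every \(R>0\) there is \(R'>0\), such that each \(g\in W^{s,p}(Q^\ell;N)\) with \(\tnorm g\le R\) agrees outside \(Q^\ell_{7/8}\) with a map \(g'\in W^{s,p}(Q^\ell;N)\) satisfying
\[
\abs{g'}\le R',\qquad\norm{g'-g}_{Q^\ell}\le C\inf_c\tnorm{g-c}.
\]
\end{proposition}

\begin{proof}
Let \(C_0\) be the trimming constant. Fix \(\chi\in C_c^\infty(Q^\ell_{7/8};[0,1])\) equal to \(1\) near \(\overline{Q^\ell_{3/4}}\), and let \(A=Q^\ell\setminus\overline{Q^\ell_{3/4}}\). Take \(C\) large in terms of \(C_0\) and \(\chi\).

Suppose that, for some \(R\), there are maps \(g_j\) with \(\tnorm{g_j}\le R\) for which the conclusion fails with \(R'=j\). Let \(c_j\) attain \(\omega_j=\inf_c\tnorm{g_j-c}\). Along a subsequence, \(\omega_j\to\omega\), \(c_j\to c\), and \(g_j\to g\) weakly in \(W^{s,p}\), almost everywhere, and uniformly outside \(Q^\ell_{1/2}\). The map \(g\) takes its values in \(N\), and \(\norm{g-c}_{Q^\ell}\le\omega\).

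If \(\omega>0\), let \(v\) be given by the trimming property applied to \(g\). Since \(v=g\) on \(A\), Lemma~\ref{lemglue} applies to the pair \((g_j,v)\), with \(\eta\to0\). It yields uniformly bounded maps \(w_j\) such that
\[
\limsup_{j\to\infty}\norm{w_j-g_j}_{Q^\ell}\le C_\chi(C_0+2)\omega.
\]
If \(\omega=0\), apply the lemma to \(g_j\) and the constant \(g_j(x_0)\in N\), where \(x_0\in A\). It yields uniformly bounded maps \(w_j\) with \(\norm{w_j-g_j}_{Q^\ell}\le C'_\chi\omega_j+C'_R\omega_j^2\).

In both cases \(g'=w_j\) satisfies the conclusion for large \(j\), a contradiction.
\end{proof}

Next comes the necessity part of Theorem~\ref{thm2}.

\begin{proposition}\label{propnec}
If \((W^{s,p}\cap L^\infty)(Q^m;N)\) is dense in \(W^{s,p}(Q^m;N)\), then \(N\) has the trimming property of order \((s,p)\).
\end{proposition}

\begin{proof}
A map on \(Q^\ell\) may be regarded as a map on \(Q^m\) that depends on \(\ell\) variables. By Lemma~\ref{lemavg}, a subsequence of its bounded approximations converges on almost every slice. We may thus assume that \(m=\ell\).

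Let \(u\) be nonconstant and bounded outside \(Q_{1/2}\), and let \(u_j\to u\) be bounded maps into \(N\). We use \eqref{defPhi} with \(t=1/64\) and with \(\theta\) supported in \(Q_{11/16}\) and equal to \(1\) on \(Q_{21/32}\). On \(D=Q_{5/8+t/4}\setminus\overline{Q_{5/8}}\) one coordinate of \(y/t\) is inactive, so \(P(\cdot/t)\in S^{\ell-1}\) there.

By Lemmas~\ref{lemPhi} and~\ref{lemsup} and by \eqref{preimage}, we can choose \(z\) and a subsequence such that
\begin{enumerate}[\((a)\)]
\item \(\norm{u\circ\Phi_z-u}_{Q^\ell}\le C\osc(u;Q^\ell)\), and \(u\circ\Phi_z\) is bounded outside \(z+Q_{5/8}\);
\item the maps \(u_j\circ\Phi_z\) are bounded, take their values in \(N\), and converge to \(u\circ\Phi_z\) in \(W^{s,p}(Q^\ell)\) and uniformly on \(z+D\).
\end{enumerate}
Use Lemma~\ref{lemglue} to glue, across \(z+D\), the map \(u_j\circ\Phi_z\) inside to the map \(u\circ\Phi_z\) outside. The resulting maps are bounded, agree with \(u\) outside \(Q_{3/4}\), and converge to \(u\circ\Phi_z\). For large \(j\) they satisfy Definition~\ref{deftrim} with the constant \(C+1\).
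\end{proof}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{secProofs}

We treat two cases together:
\begin{enumerate}[(A)]
\item \(F\) is a closed set, and \(sp\notin\N\) or \(p=1\);
\item \(F\) is a closed submanifold with the trimming property, \(sp\in\N\) and \(p>1\).
\end{enumerate}
In view of Proposition~\ref{propnec}, it suffices to prove density in these cases. Unless indicated otherwise, constants depend only on \(m,\nu,s,p\) and the trimming constant.

\subsection{Replacement at one scale}

Let \(\delta=16^{-m}\).

\begin{proposition}\label{propcube}
For every \(R>0\) there is \(R'>0\) with the following property. Let \(u\in W^{s,p}(Q_4;F)\) satisfy \(\norm u_{Q_4}\le R\), let \(X\subset Q_4\) be measurable, and let \(H\ge R'\). Then there is \(e\in W^{s,p}(\R^m;\R^\nu)\), supported in \(Q_3\), such that \(u+e\in F\) almost everywhere in \(Q_4\) and
\[
\norm e\le C\osc(u;Q_4),\qquad\abs{X\cap\{\abs{u+e}>H\}}\le C\abs A,
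\]
where \(A=((X\setminus Q_2)+Q_\delta)\cap Q_4\cap\{\abs u>H\}\). The constant \(C\) does not depend on \(R\).
\end{proposition}

\begin{proof}
We use \eqref{defPhi} with \(t=\delta\) and with \(\theta\) supported in \(Q_{11/4}\) and equal to \(1\) on \(Q_{5/2}\). The difference \(u\circ\Phi_z-u\) is supported in \(Q_3\), depends only on \(u|_{Q_3}\), and does not change when a constant is added to \(u\). By Lemma~\ref{lemPhi} and \eqref{preimage}, the inequalities
\begin{equation}\label{goodz}
\norm{u\circ\Phi_z-u}\le C\osc(u;Q_4),\qquad\abs{\{x\in Q_4:\Phi_z(x)\in A\}}\le C\abs A
\end{equation}
hold on average over \(z\in Q_\delta\). By Chebyshev's inequality, any fixed number of such averaged inequalities hold for a common \(z\), with a larger constant.

In Case (A), Lemma~\ref{lemsup} with \(j=\ell\) lets us require also that \(\abs{u\circ\Phi_z}\le CR\) on \(Q_2\). We take \(R'=CR\) and \(e=u\circ\Phi_z-u\).

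In Case (B), consider the boundedly many \(\ell\)-faces \(\tau\) for which \(\delta U_\tau\) meets \(Q_{2+\delta}\). On these sets \(\theta=1\). Lemma~\ref{lemsup} with \(j=\ell-1\) lets us require that \(\abs{u\circ\Phi_z}\le CR\) on \(Q_2\setminus\bigcup_\tau(z+\delta U_\tau)\). On \(z+\delta U_\tau\) we have
\[
u\circ\Phi_z(x)=g_\tau\bigl(\Psi_\tau((x-z)/\delta)\bigr),\qquad\text{where }g_\tau=u(z+\delta\phi_\tau(\cdot)).
\]
Outside \(Q^\ell_{1/2}\), the map \(g_\tau\) involves only the values of \(u\) on the \((\ell-1)\)-faces of \(z+\delta\partial\tau\). On these faces \(W^{s,p}\) embeds into \(C^{0,1/p}\). Lemma~\ref{lemavg} thus gives, first for smooth \(u\) and then by density,
\[
\int_{Q_\delta}\tnorm{g_\tau-c}^p\dif z\le C\norm{u-c}_{Q_4}^p\qquad\text{for every }c\in\R^\nu.
\]
So we may also require that each \(g_\tau\) takes its values in \(F\), that \(\tnorm{g_\tau}\le CR\), and that \(\inf_c\tnorm{g_\tau-c}\le C\osc(u;Q_4)\). On \(z+\delta U_\tau\), replace \(g_\tau\) by the map \(g'_\tau\) of Proposition~\ref{propuniform}, and call the resulting map \(u+e\). Lemma~\ref{lemlift} and \eqref{goodz} give the bound on \(\norm e\). For a suitable \(R'\), we have \(\abs{u+e}\le R'\) on \(Q_2\) and wherever \(u+e\ne u\circ\Phi_z\).

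In both cases, almost every \(x\in X\) with \(\abs{u(x)+e(x)}>H\) lies outside \(Q_2\) and satisfies \(\Phi_z(x)\in A\). The last estimate follows from \eqref{goodz}.
\end{proof}

We now treat many cubes of the same size. Let \(\Lambda=7\cdot8^m\).

\begin{proposition}\label{propscale}
There is \(C_1\ge1\), and for every \(R>0\) there is \(R'>0\), with the following property. Let \(t>0\), let \(\cC\subset t\Z^m\) be finite, let \(X\subset\R^m\) be measurable, and let \(H\ge R'\). Assume that \(u\in W^{s,p}(\R^m;\R^\nu)\) satisfies, for every \(a\in\cC\),
\begin{equation}\label{hypscale}
u\in F\text{ almost everywhere in }Q_{\Lambda t}(a),\qquad t^{s-m/p}\norm u_{t,Q_{\Lambda t}(a)}\le R.
\end{equation}
Then there are functions \(e_a\) supported in \(Q_{3t}(a)\) such that \(v=u+\sum_{a\in\cC}e_a\) belongs to \(F\) almost everywhere where \(u\) does, and
\begin{gather}
\norm{e_a}_t\le C_1\inf_c\norm{u-c}_{t,Q_{\Lambda t}(a)},\label{scale1}\\
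\abs{X\cap\{\abs v>H\}}\le C_1\abs{X'\cap\{\abs u>H\}},\label{scale2}
\end{gather}
where \(X'=(X+Q_t)\setminus\bigcup_{a\in\cC}Q_t(a)\).
\end{proposition}

\begin{proof}
Let \(t=1\). Split \(\cC\) into its classes \(\cC^1,\dotsc,\cC^K\) modulo \(8\Z^m\), where \(K=8^m\). The cubes \(Q_4(a)\) of one class are disjoint. Define backwards
\[
X^K=X,\qquad X^{i-1}=\Bigl(X^i\setminus\bigcup_{a\in\cC^i}Q_2(a)\Bigr)+Q_\delta.
\]
Since \(K\delta<1\), we have \(X^0\subset X'\).

Let \(u^0=u\). We obtain \(u^i=u^{i-1}+\sum_{a\in\cC^i}e_a\) by applying Proposition~\ref{propcube} to \(u^{i-1}\) and \(X^i\cap Q_4(a)\) on each cube \(Q_4(a)\), \(a\in\cC^i\). Only the functions \(e_{a'}\) with \(a'\in Q_7(a)\) can be nonzero on \(Q_4(a)\). By induction on \(i\), we thus have
\[
\norm{e_a}\le C\norm{u-c}_{Q_{7i}(a)}\qquad\text{for all }a\in\cC^i\text{ and }c\in\R^\nu.
\]
This gives \eqref{scale1}. With \(c=0\), it shows that Proposition~\ref{propcube} is always applied to maps of norm at most \(CR\), which determines \(R'\). Finally,
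\[
\abs{X^i\cap\{\abs{u^i}>H\}}\le C\abs{X^{i-1}\cap\{\abs{u^{i-1}}>H\}},
\]
and \eqref{scale2} follows.
\end{proof}

\subsection{Selection of the cubes}

Let \(u\in W^{s,p}(Q^m;F)\). After an extension and a dilation close to the identity, we may assume that \(u\in W^{s,p}(\R^m;\R^\nu)\) and that \(u\in F\) almost everywhere in \(Q_{1+2\beta}\), for some \(\beta>0\). Let \(\mu\) be the finite measure with density
\[
\abs u^p+\abs{D^ku}^p\ \text{ if }\sigma=0,\qquad
\abs{u(x)}^p+\int_{\R^m}\frac{\abs{D^ku(x)-D^ku(y)}^p}{\abs{x-y}^{m+\sigma p}}\dif y\ \text{ if }\sigma>0.
\]
Then \([u]_U^p\le\mu(U)\) for every open set \(U\).

Let \(J\) be a large integer, which will be subject to finitely many lower bounds depending only on the constants above. We write \(C_J\) for constants that may also depend on \(J\). Set \(\gamma=\frac12\min\{s,1\}\) and
\[
L=J^2,\qquad r_n=L^{-n},\qquad t_n=r_n/J,\qquad b_n(x)=\bigl(r_n^{sp-m}\mu(Q_{r_n}(x))\bigr)^{1/p}.
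\]

\begin{claim}\label{clpot}
For all \(x\in\R^m\) and \(n\ge0\),
\begin{align*}
r_n^{s-m/p}\norm u_{r_n,Q_{r_n}(x)}&\le C_J\sum_{j=0}^nb_j(x),\\
r_n^{s-m/p}\inf_c\norm{u-c}_{r_n,Q_{r_n}(x)}&\le C_J\sum_{j=0}^n\frac{r_n}{r_j}\,b_j(x).
\end{align*}
In particular, \(\abs u\le C_J\sum_{j\ge0}b_j\) almost everywhere.
\end{claim}

\begin{proof}[Proof of the claim]
By the Poincar\'e inequality, there are polynomials \(\pi_j\) of degree less than \(s\) such that \(r_j^{s-m/p}\norm{u-\pi_j}_{r_j,Q_{r_j}(x)}\le Cb_j(x)\). With \(\pi_{-1}=0\) and \(b_{-1}=0\), it follows that
\[
\sup_{Q_{r_j}(x)}\abs{\pi_j-\pi_{j-1}}\le C_J(b_j(x)+b_{j-1}(x)).
\]
The oscillation of \(\pi_j-\pi_{j-1}\) on \(Q_{r_n}(x)\) is then at most \(Cr_n/r_j\) times this bound. Summing over \(j\le n\) gives both estimates, since \([\pi_n]=0\). The last assertion holds at Lebesgue points.
\end{proof}

\emph{We stop when the potential \(\sum_jb_j\) exceeds a large threshold, and then go back to a scale at which the energy dominates that of all larger scales.}

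Let \(R>0\) and \(E=\{x\in\overline{Q_{1+\beta}}:\sum_jb_j(x)>R\}\). For \(x\in E\), let \(n^*\) be the first index such that \(\sum_{j\le n^*}b_j(x)>R\). Choose \(n(x)\le n^*\) maximizing \(r_j^{-\gamma}b_j(x)\) among \(j\le n^*\). Write \(n=n(x)\). We require that \(L^\gamma\ge2\), so that \(R\le2r_n^{-\gamma}b_n(x)\). This means that
\begin{equation}\label{lower}
\mu(Q_{r_n}(x))\ge(R/2)^p\,r_n^{m-(s-\gamma)p}.
\end{equation}
As \(\mu\) is finite, for large \(R\) we have \(n(x)\ge n_0\) on \(E\), where \(n_0\ge1\) is fixed with \(2r_{n_0}<\beta\). By \eqref{lower} and the Vitali covering lemma, for every \(j\ge0\),
\begin{equation}\label{vitali}
\Bigl\lvert\bigcup_{x\in E,\ n(x)\ge j}Q_{2r_{n(x)}}(x)\Bigr\rvert\le CR^{-p}r_j^{(s-\gamma)p}\mu(\R^m).
\end{equation}

We have \(\sum_{j<n}b_j(x)\le R\), and \(b_j(x)\le(r_j/r_n)^\gamma b_n(x)\) for \(j\le n\). Since \(\gamma\le s\), \(\gamma<1\) and \(2r_n\le r_{n-1}\), these facts and Claim~\ref{clpot} at the scale \(r_{n-1}\) give
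\begin{gather}
\mu(Q_{2r_n}(x))\le L^m\mu(Q_{r_n}(x)),\label{doubling}\\
t_n^{sp-m}\bigl(\norm u^p_{t_n,Q_{2r_n}(x)}+\mu(Q_{2r_n}(x))\bigr)\le C_JR^p,\label{size}\\
\inf_c\norm{u-c}^p_{t_n,Q_{2r_n}(x)}\le C_J\,\mu(Q_{r_n}(x)).\label{hardy}
\end{gather}

\emph{Next, we surround \(x\) by a cube whose boundary layer carries little energy.}

For \(B=Q_r(x)\), write \(B^{(j)}=Q_{r+jt_n}(x)\), and set
\[
B^+=B^{(\Lambda+2)},\qquad Z_B=B^{(\Lambda+3)}\setminus B^{(-1)}.
\]
Let \(I=\floor{J/(\Lambda+4)}\) and \(\varepsilon=L^{m/I}-1\). Note that \(\varepsilon\to0\) as \(J\to\infty\). Consider the cubes centered at \(x\) with inradii \(r_n+i(\Lambda+4)t_n\), \(0\le i\le I\). By \eqref{doubling}, two consecutive ones have measures in a ratio at most \(1+\varepsilon\). Hence there is a cube \(B=B(x)\) centered at \(x\) such that
\begin{equation}\label{thin}
Q_{r_n}(x)\subset B\subset B^+\subset Q_{2r_n}(x),\qquad\mu(Z_B)\le\varepsilon\mu(B).
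\end{equation}

We select cubes by induction on \(n\ge n_0\). Among the points \(x\in E\) with \(n(x)=n\) that lie in no cube selected earlier, take a maximal \(r_n\)-separated set for the maximum norm. The corresponding cubes \(B(x)\) form the \emph{generation} \(n\). Each generation is finite, and its cubes \(B^+\) overlap at most \(M=5^m\) times. Every \(x\in E\) lies in a selected cube of generation at most \(n(x)\).

We write \(B'\prec B\) if \(B'\) is of a later generation than \(B\) and \(B'^+\cap B^+\ne\emptyset\). If \(B\) has generation \(n\), the center of such a \(B'\) is not in \(B\), and the side of \(B'^+\) is at most \(4r_{n+1}<t_n\). Therefore
\begin{equation}\label{inlayer}
B'\prec B\quad\Longrightarrow\quad B'^+\subset Z_B.
\end{equation}
We require that \(\varepsilon M\le1/2\).

\begin{claim}\label{clpack}
Let \(\cF\) be a finite family of selected cubes and \(V=\bigcup_{B\in\cF}B^+\). Then \(\cF\) splits into families \(\cF_0,\cF_1,\dotsc\) such that the cubes \(B^+\) with \(B\in\cF_g\) overlap at most \(M\) times, and
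\[
\sum_{B\in\cF_g}\mu(B)\le M2^{-g}\mu(V).
\]
\end{claim}

\begin{proof}[Proof of the claim]
Put \(B\) in \(\cF_g\) if \(g\) is the maximal length of a chain \(B\prec B_1\prec\dots\prec B_g\) in \(\cF\). Two cubes of \(\cF_g\) whose enlargements meet have the same generation, whence the bound on the overlap. Let \(V_g=\bigcup_{B\in\cF_g}B^+\). Each \(B'\in\cF_{g+1}\) satisfies \(B'\prec B\) for some \(B\in\cF_g\). By \eqref{inlayer} and \eqref{thin},
\[
\mu(V_{g+1})\le\sum_{B\in\cF_g}\mu(Z_B)\le\varepsilon\sum_{B\in\cF_g}\mu(B)\le\varepsilon M\mu(V_g)\le\tfrac12\mu(V_g).\qedhere
\]
\end{proof}

\subsection{Construction of the approximation}

\emph{The cubes were chosen from large to small. The map is modified from small to large, starting at an arbitrarily late generation.}

Let \(\cC_n\) be the set of points of \(t_n\Z^m\) that lie in \(B^{(2)}\) for some \(B\) of generation \(n\). Assign each point to one such \(B\), and let \(\cC_B\) be the set of points assigned to \(B\). Then \(Q_{\Lambda t_n}(a)\subset B^+\subset Q_{1+2\beta}\) for \(a\in\cC_B\). Moreover, the cubes \(Q_{t_n}(a)\), \(a\in\cC_n\), cover every \(B^{(1)}\) of generation \(n\). Define
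\[
X_{n_0}=Q_1,\qquad X_{n+1}=(X_n+Q_{t_n})\setminus\bigcup_{a\in\cC_n}Q_{t_n}(a).
\]

Fix \(\bar n\ge n_0\) and set \(v_{\bar n+1}=u\). For \(n=\bar n,\dotsc,n_0\), we apply Proposition~\ref{propscale} to \(v_{n+1}\), \(t_n\), \(\cC_n\) and \(X_n\), and obtain
\[
v_n=v_{n+1}+\sum_{B\text{ of generation }n}e_B,\qquad e_B=\sum_{a\in\cC_B}e_a.
\]
The function \(e_B\) is supported in \(B^+\). The next claim shows that the construction is legitimate.

\begin{claim}\label{clenergy}
If \(J\) is large, there is \(C_*\), independent of \(R\) and \(\bar n\), such that
\begin{equation}\label{energy}
\norm{e_B}^p_{t_n}\le C_*\mu(B)
\end{equation}
for every \(B\) of generation \(n\le\bar n\). Moreover, \eqref{hypscale} holds at every step with \(R\) replaced by \(C_JR\).
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that \eqref{energy} holds for all cubes of a finite family \(\cF\), and let \(t\) be at least as large as all the corresponding \(t_n\). Apply \eqref{overlap} within each \(\cF_g\), and the triangle inequality in \(g\). Claim~\ref{clpack} gives
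\begin{equation}\label{sumF}
\Bigl\lVert\sum_{B\in\cF}e_B\Bigr\rVert_t^p\le CC_*\,\mu\Bigl(\bigcup_{B\in\cF}B^+\Bigr).
\end{equation}

We argue by downward induction on \(n\). Let \(B\) be of generation \(n\). On \(B^+\), the difference \(v_{n+1}-u\) is the sum of the \(e_{B'}\) with \(B'\prec B\). By \eqref{sumF}, \eqref{inlayer} and \eqref{thin},
\begin{equation}\label{tail}
\norm{v_{n+1}-u}^p_{t_n,B^+}\le CC_*\varepsilon\mu(B).
\end{equation}
Together with \eqref{size}, this gives \eqref{hypscale} with a bound depending only on \(J\), \(C_*\) and \(R\), linearly in \(R\).

Let \(c_B\) attain the infimum in \eqref{hardy} at the center of \(B\). By \eqref{overlap}, \eqref{scale1}, \eqref{hardy} and \eqref{tail},
\[
\norm{e_B}_{t_n}^p\le C\norm{v_{n+1}-c_B}^p_{t_n,B^+}\le(C'_J+C_2\varepsilon C_*)\mu(B),
\]
where \(C_2\) does not depend on \(J\). We require that \(C_2\varepsilon\le1/2\), and we take \(C_*=2C'_J\).
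\end{proof}

At every step we use the same threshold \(H\). It is chosen larger than the number \(R'\) that Proposition~\ref{propscale} associates with the bound of Claim~\ref{clenergy}, and so large that \(\abs u\le H\) almost everywhere in \(\overline{Q_{1+\beta}}\setminus E\), as Claim~\ref{clpot} allows. It does not depend on \(\bar n\).

Denote the final map \(v_{n_0}\) by \(u^{\bar n}\). It takes its values in \(F\) on \(Q_{1+2\beta}\). Let \(V_R\) be the union of all the cubes \(B^+\). By \eqref{sumF},
\begin{equation}\label{total}
\norm{u^{\bar n}-u}^p\le CC_*\mu(V_R).
\end{equation}

\begin{claim}\label{clmeasure}
If \(J\) is large, then \(\abs{Q_1\cap\{\abs{u^{\bar n}}>H\}}\to0\) as \(\bar n\to\infty\).
\end{claim}

\begin{proof}[Proof of the claim]
Iterating \eqref{scale2}, we bound this measure by
\[
C_1^{\bar n+1}\abs{X_{\bar n+1}\cap\{\abs u>H\}}.
\]
The set \(X_{n+1}\) avoids \(B^{(1)}\) for every \(B\) of generation \(n\), and \(\sum_{j>n}t_j<t_n\). Hence \(X_{\bar n+1}\) avoids all selected cubes of generation at most \(\bar n\). It is also contained in \(Q_{1+\beta}\). Thus almost every \(x\in X_{\bar n+1}\) with \(\abs{u(x)}>H\) belongs to \(E\) and satisfies \(n(x)>\bar n\). By \eqref{vitali}, the measure in the claim is at most
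\[
CC_1^{\bar n+1}L^{-\bar n(s-\gamma)p}R^{-p}\mu(\R^m).
\]
It suffices to require that \(L^{(s-\gamma)p}>C_1\).
\end{proof}

We now let \(\bar n\to\infty\). By \eqref{total}, a subsequence of \((u^{\bar n})\) converges in \(L^p_{\mathrm{loc}}\) and almost everywhere to a map \(v\). On \(Q^m\), this map takes its values in the closed set \(F\), and \(\abs v\le H\) by Claim~\ref{clmeasure}. If \(p>1\), reflexivity shows that \(v\in W^{s,p}\) and
\begin{equation}\label{final}
\norm{v-u}^p\le CC_*\mu(V_R).
\end{equation}
If \(\sigma>0\), the same follows from the compact embedding into \(W^{k,p}_{\mathrm{loc}}\) and Fatou's lemma. If \(s=k\) and \(p=1\), it follows from the Dunford--Pettis theorem and Claim~\ref{clequi} below.

By \eqref{vitali}, \(\abs{V_R}\to0\) as \(R\to\infty\). Since \(\mu\) is absolutely continuous and \(C_*\) does not depend on \(R\), the right-hand side of \eqref{final} tends to zero. Theorems~\ref{thm1} and~\ref{thm2} will thus be proved once we have the following.

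\begin{claim}\label{clequi}
Let \(s=k\) and \(p=1\). If \(J\) is large, the construction can be performed so that the sequence \((D^ku^{\bar n})_{\bar n}\) is equi-integrable.
\end{claim}

\begin{proof}[Proof of the claim]
Fix \(1<q<(k+1)/k\), and let \(\norm\cdot^{(q)}_{t,U}\) be the norm \(\norm\cdot_{t,U}\) with exponent \(q\). For \(\kappa\ge1\), consider the \(K\)-functional
\[
K_\kappa(f;t,U)=\inf_g\bigl\{\norm{f-g}_{t,U}+\kappa^{-1}\norm g^{(q)}_{t,U}\bigr\}.
\]
It is subadditive in \(f\), nonincreasing in \(\kappa\) and \(t\), and at most \(\norm f_{t,U}\). It tends to zero as \(\kappa\to\infty\), by density of smooth functions. Given an increasing sequence \((\kappa_i)_{i\ge1}\), set \(\cK=\sum_iK_{\kappa_i}\).

We are in Case (A), so each \(e_a\) comes from a linear operator \(f\mapsto f\circ\Phi_z-f\). By Lemma~\ref{lemPhi}, this operator is bounded on average for both exponents, hence for \(\cK\). We add the corresponding condition on \(z\) in the proof of Proposition~\ref{propcube}. The induction in Proposition~\ref{propscale} then gives, besides \eqref{scale1} and \eqref{scale2},
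\[
\cK(e_a;t_n,\R^m)\le C\inf_c\cK\bigl(v_{n+1}-c;t_n,Q_{\Lambda t_n}(a)\bigr).
\]
None of the constants depends on \((\kappa_i)\).

For \(B\) of generation \(n\), set
\[
y_B=\sum_{a\in\cC_B}\cK(e_a;t_n,\R^m),\qquad
\omega_B(\kappa)=\sum_{a\in\cC_B}K_\kappa\bigl(u-c_B;t_n,Q_{\Lambda t_n}(a)\bigr),
\]
with \(y_B=0\) if \(n>\bar n\). The support of a function \(e_{a'}\) of a later generation meets boundedly many cubes \(Q_{\Lambda t_n}(a)\). Hence, with \(C_3\) independent of \(J\),
\begin{equation}\label{recursion}
y_B\le C_3\sum_i\omega_B(\kappa_i)+C_3\sum_{B'\prec B}y_{B'}.
\end{equation}

Define weights, by induction on the generation, by \(\alpha_{B'}=1+C_3\sum_{B\succ B'}\alpha_B\). By Claim~\ref{clpack}, \eqref{inlayer} and \eqref{thin}, we have \(\sum_{B'\prec B}\mu(B')\le2M\varepsilon\mu(B)\). We require that \(2M\varepsilon C_3\le1/2\). Summing over finitely many generations and absorbing, we get
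\[
\sum_B\alpha_B\mu(B)\le2\sum_B\mu(B)\le4M\mu(\R^m).
\]
By \eqref{hardy}, \(\omega_B(\kappa)\le C_J\mu(B)\), and \(\omega_B(\kappa)\to0\) as \(\kappa\to\infty\). By dominated convergence we can choose \(\kappa_i\), independently of \(\bar n\), such that \(\sum_B\alpha_B\omega_B(\kappa_i)\le2^{-i}\).

By \eqref{recursion} and downward induction, every \(y_B\) is then finite. Multiplying \eqref{recursion} by \(\alpha_B\) and summing, we obtain \(\sum_By_B\le C_3\). Thus \(\cK(u^{\bar n}-u;1,\R^m)\le C_3\), and by monotonicity
\[
K_{\kappa_i}(u^{\bar n}-u;1,\R^m)\le C_3/i\qquad\text{for all }i\text{ and }\bar n.
\]
For each \(i\), the sequence \((D^k(u^{\bar n}-u))_{\bar n}\) therefore lies within \(L^1\) distance \(2C_3/i\) of a bounded subset of \(L^q\). This is the required equi-integrability.
\end{proof}

\section{Approximation by smooth maps}\label{secSmooth}

In this section \(N\) is a connected closed submanifold and \(sp<m\). Theorem~\ref{thm3} follows from Theorems~\ref{thm1} and~\ref{thm2} and from Propositions~\ref{propsmoothnec} and~\ref{propsmoothsuff}.

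\subsection{Necessity of the topological conditions}

\begin{proposition}\label{propsmoothnec}
Assume that \(C^\infty(\overline{Q^m};N)\) is dense in \(W^{s,p}(Q^m;N)\). If \(sp\notin\N\) or \(p=1\), then \(\pi_\ell(N)\) is trivial. Otherwise, \(N\) has the vanishing property of order \((s,p)\).
\end{proposition}

\begin{proof}
We may assume that \(\ell\ge1\). Given \(f\in C^\infty(\Sph^\ell;N)\), let \(u(x)=f(x'/\abs{x'})\), where \(x'\in\R^{\ell+1}\) consists of the first \(\ell+1\) coordinates of \(x\). Then \(u\in W^{s,p}(Q^m;N)\), since \(sp<\ell+1\). Let \(u_j\to u\) be smooth maps into \(N\).

Let \(\phi\) be a smooth map of degree one from \(\R^\ell\) onto the sphere of radius \(1/2\) in \(\R^{\ell+1}\times\{0\}\), constant outside \(Q^\ell\). By Lemma~\ref{lemavg}, for some small \(z\) and along a subsequence, the bubbles \(g_j=u_j(z+\phi)\) converge in \(W^{s,p}(Q_2^\ell)\) to \(g=u(z+\phi)\). The maps \(g_j\) are null-homotopic, and \(g\) is homotopic to \(f\). If \(sp\notin\N\) or \(p=1\), the convergence is uniform, so \(f\) is null-homotopic.

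Assume now that \(sp=\ell\) and \(p>1\), and let \(y\) be the value of \(g\) at infinity. Compose all maps with a smooth map \(N\to N\) that is homotopic to the identity, equals the identity outside a compact set, and equals \(y\) near \(y\). By (P2), we may thus assume that \(g_j=g=y\) outside \(Q^\ell\).

Let \(\chi\in C_c^\infty(N)\) equal \(1\) on the range of \(g\). For \(x\in\overline{Q^\ell_2}\), let \((\Theta_{x,\vartheta})_{0\le\vartheta\le1}\) be the flow of the time-dependent vector field whose value at \(a\in N\) is the orthogonal projection of \(\chi(a)Dg(\vartheta x)[x]\) onto \(T_aN\). These diffeomorphisms of \(N\) equal the identity outside a fixed compact set, and \(\Theta_{x,\vartheta}(g(0))=g(\vartheta x)\). The maps
\[
w_j(x)=\Theta_{x,1}^{-1}(g_j(x))
\]
equal \(g(0)\) on \(Q_2^\ell\setminus Q^\ell\), and by (P2) they converge to \(g(0)\) in \(W^{s,p}(Q^\ell_2)\). So they extend to bubbles with \([w_j]\to0\).

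View \(\Sph^\ell\) as two copies of \(\overline{Q^\ell}\) glued along their boundaries. Using \(\Theta_{x,\vartheta}^{-1}(g_j(x))\) on one copy and \(\Theta_{x,\vartheta}^{-1}(g(x))\) on the other, we get a homotopy from the pair \((g_j,g)\) to the pair \((w_j,g(0))\). As \(g_j\) is null-homotopic, \(w_j\) is freely homotopic to \(f\) composed with a reflection. Since \(f\) is arbitrary, the vanishing property holds.
\end{proof}

\subsection{Approximation of bounded maps}

\begin{proposition}\label{propsmoothsuff}
Assume that \(\pi_\ell(N)\) is trivial, or that \(sp\in\N\), \(p>1\) and \(N\) has the vanishing property of order \((s,p)\). Then every \(u\in(W^{s,p}\cap L^\infty)(Q^m;N)\) is a limit of maps in \(C^\infty(\overline{Q^m};N)\).
\end{proposition}

We use two known results.
\begin{enumerate}[\((a)\)]
\item For every compact set \(K\subset N\), the set \(K\times\{0\}\) lies in a compact submanifold of \(\R^{\nu+1}\) without boundary whose projection onto \(\R^\nu\) is contained in \(N\) \cite[Lemma~3.4]{BPVS17}. By enlarging \(K\), we may take this submanifold connected.
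\item For a compact connected target without boundary and \(sp<m\), the maps that are smooth outside a finite union of \((m-\ell-1)\)-dimensional planes are dense in the space of \(W^{s,p}\) maps on \(Q^m\) \cite[Theorem~1.2]{De}.
\end{enumerate}

\begin{proof}
By these results and a dilation, we may assume that \(u\in(W^{s,p}\cap L^\infty)(\R^m;\R^\nu)\) and that, on a neighborhood of \(\overline{Q^m}\), the map \(u\) takes its values in \(N\) and is smooth outside a finite union \(T_0\) of \((m-\ell-1)\)-planes.

\emph{Step 1: pushing the domain away from \(T_0\).}
For small \(t\), use \eqref{defPhi} with \(\theta\) equal to \(1\) on \(T_0+Q_{3t}\) and supported in \(T_0+Q_{4t}\). On a fixed cube \(\Omega\), the difference \(u\circ\Phi_z-u\) depends only on the values of \(u\) in a neighborhood \(V_t\) of a bounded part of \(T_0\), with \(\abs{V_t}\le Ct^{\ell+1}\). A cutoff, \eqref{overlap} and Lemma~\ref{lemPhi} give, with \(\mu\) as in Section~\ref{secProofs} and \(V_t\) slightly enlarged,
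\[
\fint_{Q_t}\norm{u\circ\Phi_z-u}_\Omega^p\dif z\le C\bigl(\mu(V_t)+t^{\ell+1-sp}\norm u_{L^\infty}^p\bigr),
\]
and this tends to zero as \(t\to0\).

For almost every \(z\), the skeleton \(z+tS^\ell\) does not meet \(T_0\). The map \(\Phi_z\) sends \(T_0+Q_{2t}\) into this skeleton, and sends other points to distance at least \(t\) from \(T_0\). Hence the range of \(\Phi_z\) on \(\Omega\setminus(z+tT)\) is relatively compact in \(\R^m\setminus T_0\). In particular, \(u\circ\Phi_z\) is smooth outside \(z+tT\) near \(\overline{Q^m}\).

We replace \(u\) by \(u\circ\Phi_z\), and we translate and rescale the domain. We are reduced to approximating \(u\) on a cube \(\Omega\) with \(\overline\Omega\subset\Int\Omega'\), where \(\Omega'\) is a closed box made of unit cubes of the grid. Near \(\Omega'\), the map \(u\) is bounded, takes its values in \(N\), and is smooth outside \(T\).

\emph{Step 2: for every \(\chi\in C_c^\infty(\Int\Omega'\setminus T)\), there are maps \(G_j\in C^\infty(\R^m;N)\) such that \(\chi(G_j-u)\to0\) in \(W^{s,p}(\R^m)\).}

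Let \(Y\) be the compact polyhedron of points of \(\Omega'\) having at most \(\ell\) coordinates at distance less than \(\eta\) from \(\Z+\frac12\). For small \(\eta\), we have \(\supp\chi\subset\Int Y\). Formula \eqref{defP} with \(\rho=\eta\) maps \(Y\) into \(\Sigma=S^\ell\cap\Omega'\), and is homotopic to the identity of \(Y\) along segments. So a map on \(Y\) is null-homotopic as soon as its restriction to \(\Sigma\) is. Such a map extends continuously to \(\R^m\). If it is smooth in \(\Int Y\), we can regularize the extension without changing it on \(\supp\chi\).

The set \(\Sigma\) has the homotopy type of a wedge of \(\ell\)-spheres. If \(\pi_\ell(N)\) is trivial, we may therefore take \(G_j=u\) on \(\supp\chi\).

Under the vanishing property, we first modify \(u\) on \(Y\). For each \(\ell\)-face \(\tau\subset\Sigma\), with the notation of Section~\ref{secTools}, let \(x'=(x_i-n_i-\frac12)_{i\in I}\) and
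\[
V_\tau=\{x\in\Omega':x'\in Q^\ell_\eta,\ \abs{x_j-n_j}\le\tfrac12-\eta\text{ for }j\notin I\}.
\]
These boxes are disjoint and relatively open in \(Y\), and \(V_\tau\cap\Sigma\subset\tau\).

Let \(w\) be a bubble with value \(y\) at infinity. Let \(\Xi:\overline{V_\tau}\times[0,1]\to N\) be a smooth homotopy from \(u\) to the constant \(y\), which first contracts \(V_\tau\) to the center of \(\tau\) and then follows a path in \(N\). Let \(\zeta\in C_c^\infty(Q^\ell_\eta;[0,1])\) equal \(1\) near \(0\). For small \(r>0\), we replace \(u\) on \(V_\tau\) by the smooth \(N\)-valued map
\[
\Xi(x,\zeta(x'))+w(x'/r)-y.
\]
By (P2) and (P3), \(\norm\zeta\) can be made arbitrarily small: compose \(\frac1j\log\log(1/\abs{x'})\) with a smooth step function, and let \(j\to\infty\). Logarithmic cutoffs are used to the same effect in \cite{BPVS18}. Choose \(\zeta\) and then \(r\) appropriately. By (P2) and the scale invariance of \([w]\), the distance from \(u\) in \(W^{s,p}(\Int V_\tau)\) is then as close as we wish to a number at most \(C[w]\).

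On \(\tau\), this modification adds the element of \(\pi_\ell(N)\) obtained by transporting \(w\) along the path. By the vanishing property, any prescribed element can be added with \([w]\) arbitrarily small. The restriction of \(u\) to \(S^{\ell-1}\cap\Omega'\) is null-homotopic, so it extends to a null-homotopic map on \(\Sigma\). We prescribe the elements so that the modified map is homotopic to this extension on each \(\tau\), relative to \(\partial\tau\). The modified map is then null-homotopic on \(Y\), and Step~2 follows.

\emph{Step 3: conclusion.}
We repeat the construction of Step~1, taking for \(T_0\) the planes of \(T\) that meet \(\Omega'\). For small \(t\), there are a compact set \(K\subset\Int\Omega'\setminus T\) and a set of positive measure of parameters \(z\) for which \(u\circ\Phi_z\) is as close to \(u\) as we wish and \(\Phi_z(\Omega\setminus(z+tT))\subset K\).

Apply Step~2 with \(\chi=1\) on \(K\). By Lemma~\ref{lemPhi}, we can choose such a \(z\) and a subsequence so that \(G_j\circ\Phi_z\to u\circ\Phi_z\) in \(W^{s,p}(\Omega)\) and \(\Phi_z\in(W^{s,p}\cap L^\infty)(\Omega;\R^m)\). Approximate \(\Phi_z\) by uniformly bounded smooth maps into \(\R^m\). By (P2), their compositions with \(G_j\) converge to \(G_j\circ\Phi_z\). These compositions are smooth maps into \(N\).
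\end{proof}

\subsection{Density with a nontrivial homotopy group}

\begin{proposition}\label{propcusp}
Let \(p\in\{2,\dotsc,m-1\}\), \(\varphi=1/\cosh\), and
\[
N=\{(a,\varphi(a)\omega):a\in\R,\ \omega\in\Sph^p\}\subset\R^{p+2}.
\]
Then \(\pi_p(N)\simeq\Z\), but \(C^\infty(\overline{Q^m};N)\) is dense in \(W^{1,p}(Q^m;N)\).
\end{proposition}

\begin{proof}
Every class in \(\pi_p(N)\) is represented by the bubbles \((a,\varphi(a)f)\), where \(f\) is a fixed bubble with values in \(\Sph^p\) and \(a\in\R\) is any constant. Their energy tends to zero as \(a\to\infty\), so the vanishing property holds. By Theorems~\ref{thm2} and~\ref{thm3}, it remains to show that bounded maps are dense.

Let \(u=(a,\varphi(a)\omega)\in W^{1,p}(Q^m;N)\) and \(R>0\). The map
\[
w=\min\{1,(R+1-\abs a)_+\}\,\omega
\]
belongs to \(W^{1,p}\) and takes its values in the closed unit ball of \(\R^{p+1}\). Since \(\abs{\varphi'}\le\varphi\), we have \(\varphi(R)\abs{Dw}\le C\abs{Du}\) on \(\{\abs a>R\}\).

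We use the projection method of \cite{HKL}. For \(\abs b<1/2\), let \(\Pi_b\) be the radial retraction from \(b\) onto \(\Sph^p\). Then \(\abs{D\Pi_b(y)}\le C/\abs{y-b}\), and \(b\mapsto\abs{y-b}^{-p}\) is locally integrable in \(\R^{p+1}\). Averaging over \(b\), we find one such that \(\Pi_b\circ w\in W^{1,p}\) and
\[
\varphi(R)^p\int_{\{\abs a>R\}}\abs{D(\Pi_b\circ w)}^p\le C\int_{\{\abs a>R\}}\abs{Du}^p.
\]
Let \(a_R\) be the truncation of \(a\) at \(\pm R\). The map \((a_R,\varphi(a_R)\,\Pi_b\circ w)\) is bounded, takes its values in \(N\), and equals \(u\) on \(\{\abs a\le R\}\). By the last estimate, it converges to \(u\) in \(W^{1,p}\) as \(R\to\infty\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} F.~Bethuel, \emph{The approximation problem for Sobolev maps between two manifolds}, Acta Math. \textbf{167} (1991), 153--206.

\bibitem{BPVS15} P.~Bousquet, A.~C.~Ponce and J.~Van Schaftingen, \emph{Strong density for higher order Sobolev spaces into compact manifolds}, J. Eur. Math. Soc. \textbf{17} (2015), 763--817; arXiv:1203.3721.

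\bibitem{BPVS17} P.~Bousquet, A.~C.~Ponce and J.~Van Schaftingen, \emph{Density of bounded maps in Sobolev spaces into complete manifolds}, Ann. Mat. Pura Appl. \textbf{196} (2017); arXiv:1501.07136, whose numbering we follow.

\bibitem{BPVS18} P.~Bousquet, A.~C.~Ponce and J.~Van Schaftingen, \emph{Weak approximation by bounded Sobolev maps with values into complete manifolds}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018); arXiv:1701.07627.

\bibitem{BL} H.~Brezis and Y.~Li, \emph{Topology and Sobolev spaces}, J. Funct. Anal. \textbf{183} (2001), 321--369.

\bibitem{BM01} H.~Brezis and P.~Mironescu, \emph{Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces}, J. Evol. Equ. \textbf{1} (2001), 387--404.

\bibitem{BM15} H.~Brezis and P.~Mironescu, \emph{Density in \(W^{s,p}(\Omega;N)\)}, J. Funct. Anal. \textbf{269} (2015); arXiv:1501.01801.

\bibitem{BN} H.~Brezis and L.~Nirenberg, \emph{Degree theory and BMO. I. Compact manifolds without boundaries}, Selecta Math. \textbf{1} (1995), 197--263.

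\bibitem{De} A.~Detaille, \emph{A complete answer to the strong density problem in Sobolev spaces with values into compact manifolds}, arXiv:2305.12589.

\bibitem{FF} H.~Federer and W.~H.~Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem{HS} P.~Haj\l asz and A.~Schikorra, \emph{Lipschitz homotopy and density of Lipschitz mappings in Sobolev spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{39} (2014); arXiv:1306.6502.

\bibitem{HL} F.~Hang and F.~Lin, \emph{Topology of Sobolev mappings. II}, Acta Math. \textbf{191} (2003), 55--107.

\bibitem{HKL} R.~Hardt, D.~Kinderlehrer and F.~Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 297--322.

\bibitem{MS} V.~Maz'ya and T.~Shaposhnikova, \emph{An elementary proof of the Brezis and Mironescu theorem on the composition operator in fractional Sobolev spaces}, J. Evol. Equ. \textbf{2} (2002), 113--125.

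\bibitem{RS} T.~Runst and W.~Sickel, \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}, de Gruyter, Berlin, 1996.

\bibitem{SU} R.~Schoen and K.~Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. \textbf{18} (1983), 253--268.

\bibitem{St} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Wh} B.~White, \emph{Infima of energy functionals in homotopy classes of mappings}, J. Differential Geom. \textbf{23} (1986), 127--142.

\end{thebibliography}

\end{document}
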